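\documentclass[envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ABD}{\textsc{Abd}}
\newcommand{\PABD}{\textsc{P-Abd}}
\newcommand{\Log}{\textsc{Logspace}}
\newcommand{\PL}{\oplus\mathrm{L}}
\newcommand{\PTIME}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\Sig}{\Sigma_2^{\mathrm p}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\shP}{\#\mathrm{P}}
\newcommand{\shcoNP}{\#{\cdot}\mathrm{coNP}}
\newcommand{\cI}{\mathsf{I}}
\newcommand{\cN}{\mathsf{N}}
\newcommand{\cE}{\mathsf{E}}
\newcommand{\cV}{\mathsf{V}}
\newcommand{\cL}{\mathsf{L}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cBF}{\mathsf{BF}}
\newcommand{\cR}{\mathsf{R}_1}
\newcommand{\Vars}{\mathrm{Vars}}
\newcommand{\Lits}{\mathrm{Lits}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\wh}{\widehat}

\title{Exact Complexity Classifications for Propositional Abduction
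over Pairs of Boolean Clones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Propositional abduction asks for hypotheses that are consistent with a
knowledge base and, together with it, entail an observed manifestation.
Creignou, Schmidt and Thomas classified this problem by the set $B$ of
connectives allowed in the knowledge base, for several shapes of the
manifestation. For affine $B$ their bounds do not match. We let the
manifestation range over a second, independent set $C$ of connectives, and
classify symmetric and positive abduction for all pairs $(B,C)$. Every problem
is complete for $\Sig$, $\NP$, $\coNP$ or $\PL$, or is solvable in logarithmic
space. In particular, positive abduction with an affine knowledge base and an
affine manifestation, which they left open, is $\PL$-complete. The affine cases
rest on a translation into connectivity of binary matroids. We also settle the
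open counting cases, and open affine cases of facet reasoning and of
circumscription.
\end{abstract}

\section{Introduction}

This paper studies the complexity of logic-based abduction. We are given a
knowledge base $\Gamma$, a set of hypotheses and a manifestation $\varphi$. We
look for an \emph{explanation}: a set $E$ of literals over the hypotheses such
that $\Gamma\land E$ is satisfiable and entails $\varphi$. In \emph{symmetric}
abduction $E$ may contain literals of both signs, and in \emph{positive}
abduction only variables.

The existence of an explanation is $\Sig$-complete \cite{EG95}, which has led
to a systematic search for easier fragments. In Schaefer's framework this search
was carried out by Creignou and Zanuttini \cite{CZ06} and by Nordh and Zanuttini
\cite{NZ08}. In Post's framework, introduced to complexity theory by Lewis
\cite{Lew79}, one fixes the set $B$ of connectives from which formulae are
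built. Here the reference is the work of Creignou, Schmidt and Thomas
\cite{CST}. Their main theorem treats symmetric abduction of one positive
literal. Depending on $B$, the problem is $\Sig$-complete, $\NP$-complete,
solvable in logarithmic space, or, for affine $B$, somewhere between $\PL$ and
$\PTIME$. They prove companion theorems for clauses, terms and $B$-formulae, and
for positive abduction. The affine gap recurs in each of them. For positive
abduction of an affine formula it widens to the range between $\PL$ and $\NP$,
and they pose this case as an open problem.

We strengthen these results in two ways. First, we build the manifestation from
its own set $C$ of connectives and classify both kinds of abduction for
\emph{all pairs} $(B,C)$ (Theorems~\ref{thm:main} and~\ref{thm:pos}). The main
theorem of \cite{CST} is the case $C=\emptyset$. Positive clauses, positive
terms and $B$-formulae are the cases $C=\{\lor\}$, $C=\{\land\}$ and $C=B$. The
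other pairs show new behaviour. For instance, if the knowledge base consists of
positive clauses, then symmetric abduction is $\NP$-complete for one linear
equation and $\Sig$-complete for one monotonic formula.

Second, we close all the affine gaps: each of the problems concerned is
$\PL$-complete. The reason is that a linear equation or a clause has an
explanation exactly when certain vectors lie in one component of a binary
matroid. The same translation shows that positive abduction of a term of length
$k$ is equivalent to finding a circuit through $k+1$ prescribed elements of a
binary matroid. It is therefore tractable for $k=2$, although it is
$\NP$-complete for unbounded $k$.

The closest earlier algorithms are those of Zanuttini \cite{Zan03} for symmetric
affine abduction, and of Nordh and Zanuttini \cite{NZ08} for restricted
hypotheses. They give membership in $\PTIME$. We point out that membership in
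$\PTIME$ for the open case of \cite{CST} can also be extracted from \cite{NZ08},
by naming the manifestation with a fresh variable. Our contribution to that case
is its exact complexity. Two further open questions yield to our method. One
concerns the two affine cases missing from the classification of facets by
Schmidt, Maizia, Lagerkvist and Fichte \cite{SMLF25}. The other is
circumscriptive inference of an affine formula, left unclassified by Thomas
\cite{Tho12} and mentioned in \cite{CST} as a similar obstacle.

We finally turn to counting, which was first studied for abduction by Hermann
and Pichler \cite{HP10}. We classify the counting of full explanations for all
pairs $(B,C)$. This includes monotonic manifestations, which were open in
\cite{CST}. We also show that counting positive explanations of an affine
knowledge base, likewise open there, is $\shP$-complete and $\NP$-hard to
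approximate.

Section~\ref{sec:prelim} collects the tools and Section~\ref{sec:problem}
defines the problems. Sections~\ref{sec:sym} and~\ref{sec:pos} treat symmetric
and positive abduction, and Section~\ref{sec:overview} tabulates the outcome.
Counting is the subject of Section~\ref{sec:count}, and
Section~\ref{sec:concl} states what remains open.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Complexity Theory}
Completeness of decision problems refers to logspace many-one reductions. The
class $\PL\subseteq\PTIME$ is defined by the parity of the number of accepting
paths of a nondeterministic logspace machine. Solvability of linear systems over
$\F$ is $\PL$-complete, and $\PL$ is closed under complement and under
$\mathrm{NC}^1$ and logspace Turing reductions \cite{BDHM92,HRV00}. Hence a
problem is in $\PL$ if it can be solved in a constant number of logspace stages,
each asking polynomially many $\PL$ questions about the results of earlier
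stages. Undirected reachability is in $\Log$ \cite{Rei08}.

The class $\shcoNP$ consists of the functions that count polynomially bounded
witnesses recognizable in $\coNP$. It equals $\#{\cdot}\PTIME^{\NP}$
\cite{HV95}. For a DNF formula $\chi(\vec x,\vec y)$ let
\[
 T(\chi):=\{\alpha \mid \chi(\alpha,\vec y)\text{ is a tautology}\}.
\]
Deciding $T(\chi)\neq\emptyset$ is $\Sig$-complete \cite{Wra76}, and it is
$\coNP$-complete if $\vec x$ is empty. Computing $|T(\chi)|$ is
$\shcoNP$-complete under parsimonious reductions \cite{DHK05}.

\paragraph{Clones of Boolean Functions}
Throughout, $B$ and $C$ are finite sets of Boolean functions. A
\emph{$B$-formula} is built from variables with connectives in $B$. It can be
evaluated in logarithmic space \cite{Lyn77}. The \emph{clone} $[B]$ is the
closure of $B$ and the projections under composition. We write $\cR$ for the
clone of \emph{1-reproducing} functions, those with $f(1,\dots,1)=1$. We call
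\[
 B^*:=[B\cup\{0,1\}]
\]
the \emph{type} of $B$. The following facts are read off Post's lattice
\cite{Pos41}. Clone names are as in \cite[Table~1]{CST}.
\begin{itemize}
\item There are seven types: $\cI=[0,1]$, $\cN=[\neg,0,1]$, $\cE=[\land,0,1]$,
 $\cV=[\lor,0,1]$, the affine functions $\cL$, the monotonic functions $\cM$,
 and all functions $\cBF$.
\item $B^*=\cL$ means $\cL_2\subseteq[B]\subseteq\cL$. Next, $B^*=\cM$ means
 that $[B]\subseteq\cM$ and $[B]$ contains $\mathsf S_{00}$, $\mathsf S_{10}$ or
 $\mathsf D_2$. Finally, $B^*=\cBF$ means that $[B]$ contains $\mathsf S_{02}$,
 $\mathsf S_{12}$ or $\mathsf D_1$.
\item $[B\cup\{1\}]$ contains $x\land y$ if $B^*=\cE$; $x\lor y$ if
 $B^*\in\{\cV,\cM,\cBF\}$; $x\oplus y\oplus z$ if $B^*=\cL$; $x\lor(y\land z)$
 if $B^*\in\{\cM,\cBF\}$; and $x\to y$ if $B^*=\cBF$.
\item If $B\not\subseteq\cR$, then $[B\cup\{1\}]=B^*$.
\end{itemize}
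We call $C$ \emph{simple} if $C^*\notin\{\cM,\cBF\}$. Each $C$-formula is then
equivalent to an affine formula, a disjunction of variables or a conjunction of
variables. This normal form is found in logarithmic space, by evaluating the
formula on the assignments with at most one $1$ or at most one $0$.

\paragraph{Binary Matroids}
Consider a finite family of vectors over $\F$, in which repeated vectors count
as different elements. A \emph{circuit} is a minimal dependent subfamily. A
\emph{hyperplane} is a maximal subfamily that does not span the whole family,
and a \emph{cocircuit} is the complement of a hyperplane. The \emph{fundamental
graph} of a basis $I$ joins $b\in I$ to $e\notin I$ if $b$ occurs in the
expansion of $e$ in $I$. For distinct elements $e,f$ the following are
equivalent (see \cite{Kro77} and \cite[Chapter~4]{Oxl11}):
\begin{itemize}
\item some circuit contains $e$ and $f$;
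\item some cocircuit contains $e$ and $f$;
\item a path joins $e$ and $f$ in the fundamental graph of any given basis.
\end{itemize}
In this case we say that $e$ and $f$ are \emph{connected}.

\begin{lemma}\label{lem:conn}
Given a subspace $S\subseteq\F^d$ by generators and a family $v_1,\dots,v_n$ of
vectors in $\F^d/S$, one can decide in $\PL$ whether two given elements are
connected.
\end{lemma}
\begin{proof}
Membership in a span modulo $S$ is the solvability of a linear system. In a
first stage, compute the basis
$I=\{v_i\mid v_i\notin\spn\{v_1,\dots,v_{i-1}\}\}$. In a second stage, compute
its fundamental graph: $b\in I$ and $e\notin I$ are adjacent exactly if
$e\notin\spn(I\setminus\{b\})$. In a third stage, test reachability. \qed
\end{proof}

\section{The Abduction Problem}\label{sec:problem}

The symmetric problem is defined as follows.
\begin{description}
\item[Problem:] $\ABD(B,C)$.
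\item[Instance:] $(\Gamma,A,\varphi)$, with a finite set $\Gamma$ of
 $B$-formulae, a finite set $A$ of variables, and a $C$-formula $\varphi$ such
 that $\Vars(\varphi)\cap A=\emptyset$.
\item[Question:] Does some $E\subseteq\Lits(A)$ make $\Gamma\land E$ satisfiable
 with $\Gamma\land E\models\varphi$?
\end{description}
Here $\Lits(A)$ is the set of literals over $A$. The positive problem
$\PABD(B,C)$ demands $E\subseteq A$. An explanation is \emph{full} if it
mentions every variable of $A$. If a symmetric instance has an explanation $E$,
then it has a full one, obtained by restricting a model of $\Gamma\land E$ to
$A$. Both problems are in $\Sig$: guess $E$ and ask two satisfiability
questions.

In \cite{CST} all variables must also occur in $\Gamma$. If
$B^*\in\{\cV,\cL,\cM,\cBF\}$, this makes no difference, since by the next lemma
we can add the valid formulae $x\lor1$ or $x\oplus x\oplus1$ to $\Gamma$. For
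the other three types we need our convention only in the $\coNP$ lower bound of
Proposition~\ref{prop:lit}, which has no counterpart in \cite{CST}.

The following lemma is the standard device for changing connectives, as in
\cite{Lew79} and \cite[Section~3]{CST}. We use it in all reductions.

\begin{lemma}\label{lem:sim}
A reduction to $\ABD(B,C)$ or $\PABD(B,C)$ may put into $\Gamma$ formulae of
logarithmic depth over a fixed finite subset of $[B\cup\{1\}]$. It may use as
$\varphi$ a formula of logarithmic depth over a fixed finite subset of
$[C\cup\{1\}]$. Such an instance can be converted in logarithmic space into a
proper one with the same hypotheses and the same explanations.
\end{lemma}
\begin{proof}
Replace each connective by a fixed formula over $B\cup\{1\}$, respectively
$C\cup\{1\}$. The depth grows by a constant factor, so the size stays
polynomial. Then replace $1$ by a fresh variable $t$ and add the formula $t$ to
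$\Gamma$. \qed
\end{proof}

For type $\cL$ this makes every 1-reproducing affine formula available. Indeed,
such a formula is the parity of an odd number of variables and constants $1$, so
it is a balanced tree of gates $x\oplus y\oplus z$. If moreover
$B\not\subseteq\cR$, every affine formula is available.

We take over the following lower bounds. A variable is a $C$-formula for every
$C$, so those stated for $C=\emptyset$ hold for all $C$.

\begin{proposition}[{\cite[Sections~4, 5 and~7]{CST}}]\label{prop:known}
\begin{enumerate}
\item $\ABD(B,\emptyset)$ is $\Sig$-hard if $B^*=\cBF$, and $\NP$-hard if
 $B^*=\cM$. The problem $\ABD(B,\{\land\})$ is $\NP$-hard if $B^*=\cV$.
\item If $B^*=\cL$, it is $\PL$-hard to decide $\Gamma\models q$ for a set
 $\Gamma$ of 1-reproducing $B$-formulae and a variable $q$. Hence
 $\ABD(B,\emptyset)$ and $\PABD(B,\emptyset)$ are $\PL$-hard, already for
 $A=\emptyset$.
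\item $\PABD(B,\emptyset)$ is $\coNP$-hard if $B^*=\cBF$ and $B\subseteq\cR$.
 The problem $\PABD(B,\{\land\})$ is $\NP$-hard if $B^*=\cL$ and
 $B\not\subseteq\cR$; this bound is due to \cite{NZ08}.
\item Counting the full explanations of $\ABD(B,\emptyset)$ is $\shcoNP$-hard
 under parsimonious reductions if $B^*=\cBF$. It is $\shP$-hard under Turing
 reductions if $B^*\in\{\cV,\cM\}$.
\end{enumerate}
\end{proposition}

\section{The complexity of $\ABD(B,C)$}\label{sec:sym}

We begin with symmetric abduction. We first classify all pairs $(B,C)$, and then
consider the manifestations of \cite{CST} that do not come from a clone.

\subsection{The classification}

\begin{theorem}\label{thm:main}
For all finite sets $B$ and $C$ of Boolean functions, $\ABD(B,C)$ is
\begin{enumerate}
\item $\Sig$-complete if $B^*=\cBF$, or if $B^*\in\{\cV,\cL,\cM\}$ and $C$ is
 not simple,
\item $\NP$-complete if $B^*=\cM$ and $C$ is simple, or if $B^*=\cV$ and
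 $C^*\in\{\cE,\cL\}$,
\item $\coNP$-complete if $B^*\in\{\cI,\cN,\cE\}$ and $C^*=\cBF$,
\item $\PL$-complete if $B^*=\cL$ and $C$ is simple, and
\item in $\Log$ otherwise.
\end{enumerate}
\end{theorem}

\begin{remark}
For $C=\emptyset$ this is the main theorem of \cite{CST}, with the affine case
improved from ``in $\PTIME$ and $\PL$-hard'' to $\PL$-complete.
\end{remark}

The theorem is the union of Propositions~\ref{prop:lit}, \ref{prop:aff},
\ref{prop:mon} and~\ref{prop:sig} below.

\begin{proposition}\label{prop:lit}
Suppose $B^*\in\{\cI,\cN,\cE\}$. Then $\ABD(B,C)$ and $\PABD(B,C)$ are
$\coNP$-complete if $C^*=\cBF$, and in $\Log$ otherwise.
\end{proposition}
\begin{proof}
In logarithmic space we either find that $\Gamma$ is unsatisfiable, or compute
an equivalent consistent set of literals. Suppose the latter. Since $\varphi$
contains no hypothesis, $E$ is an explanation exactly if $\Gamma\land E$ is
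satisfiable and $\Gamma\models\varphi$. So we must decide whether $\varphi$
becomes a tautology when the values forced by $\Gamma$ are substituted. This is
in $\coNP$. If $C^*\ne\cBF$, then $\varphi$ is monotonic or affine. It then
suffices to evaluate it on the assignments that set at most one of the remaining
variables to $1$.

Let $C^*=\cBF$ and let $\chi$ be a DNF formula. Write $\chi$ in logarithmic
depth over $\{\to,0\}$, and replace $0$ by a fresh variable $q$ to get $\chi'$.
The formula $\varphi:=(\chi'\to q)\to q$ is true if $q=1$ and agrees with $\chi$
if $q=0$. So $(\emptyset,\emptyset,\varphi)$ has an explanation exactly if
$\chi$ is a tautology. \qed
\end{proof}

We now set up the linear algebra for an affine knowledge base $\Gamma$. Consider
the $\F$-vector space of affine functions in the variables of the instance. Let
$U$ be its quotient by the span of the functions $\gamma\oplus1$,
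$\gamma\in\Gamma$. For an affine formula $\psi$, let $\wh\psi\in U$ be the class
of $\psi\oplus1$. Let $z\in U$ be the class of the constant function $1$. Thus
$\wh{\neg\psi}=\wh\psi+z$. The usual criteria for linear systems say that, for a
set $E$ of affine formulae,
\begin{gather}
 \Gamma\land E\text{ is satisfiable}\iff z\notin\spn\wh E, \label{eq:sat}\\
 \text{and in that case}\quad
 \Gamma\land E\models\psi\iff\wh\psi\in\spn\wh E. \label{eq:ent}
\end{gather}
The next lemma removes the quantifier over $E$.

\begin{lemma}\label{lem:key}
Let $z$ be a vector and let $H$ and $N$ be finite families of vectors over $\F$.
The following are equivalent, and they can be decided in $\PL$, also modulo a
given subspace.
\begin{enumerate}
\item Some $E\subseteq H$ satisfies $z\notin\spn E$ and $z\in\spn(E\cup N)$.
\item In the family $H\cup N\cup\{z\}$, the element $z$ is connected to an
 element of $N$.
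\end{enumerate}
\end{lemma}
\begin{proof}
Given $E$ as in 1, take a minimal subfamily of $E\cup N$ with sum $z$. Together
with $z$ it forms a circuit. This circuit meets $N$, because $z\notin\spn E$.

Conversely, take a cocircuit containing $z$ and some $v\in N$, and let $F$ be
the complementary hyperplane. Then $z\notin\spn F$, while $F\cup\{v\}$ spans the
whole family. Put $E:=F\cap H$. Then $z\notin\spn E$, and
$z\in\spn(F\cup\{v\})\subseteq\spn(E\cup N)$.

The complexity bound follows from Lemma~\ref{lem:conn}. \qed
\end{proof}

\begin{lemma}\label{lem:disj}
The following problem is in $\PL$. Given a set $\Gamma$ of affine formulae, any
set $H$ of literals and affine formulae $\psi_1,\dots,\psi_k$, decide whether
$\psi_1\lor\dots\lor\psi_k$ has an explanation $E\subseteq H$.
\end{lemma}
\begin{proof}
Let $N:=\{\wh{\neg\psi_1},\dots,\wh{\neg\psi_k}\}$. A set $E$ is an explanation
exactly if $\Gamma\land E$ is satisfiable and
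$\Gamma\land E\land\neg\psi_1\land\dots\land\neg\psi_k$ is not. By
\eqref{eq:sat} this means $z\notin\spn\wh E$ and $z\in\spn(\wh E\cup N)$. Apply
Lemma~\ref{lem:key} to $\wh H$ and $N$. \qed
\end{proof}

\begin{lemma}\label{lem:conj}
Let $\Gamma$ be affine and $\varphi=\psi_1\land\dots\land\psi_k$ with all
$\psi_i$ affine. The symmetric instance $(\Gamma,A,\varphi)$ has an explanation
exactly if $\Gamma\land\varphi$ is satisfiable and
$\wh{\psi_i}\in\spn(\wh A\cup\{z\})$ for all $i$. In that case the full
explanations are the restrictions to $A$ of the models of $\Gamma\land\varphi$.
\end{lemma}
\begin{proof}
Necessity follows from \eqref{eq:ent}, as
$\wh E\subseteq\spn(\wh A\cup\{z\})$. Now assume the two conditions. Let
$\sigma$ be a model of $\Gamma\land\varphi$, and let $E$ consist of the literals
over $A$ that are true under $\sigma$. Since
$\spn(\wh E\cup\{z\})=\spn(\wh A\cup\{z\})$, we can write
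$\wh{\psi_i}=u_i+c_iz$ with $u_i\in\spn\wh E$ and $c_i\in\F$. Evaluation at
$\sigma$ is a linear map on $U$. It sends $z$ to $1$, and it sends $u_i$ and
$\wh{\psi_i}$ to $0$. Hence $c_i=0$, and $E$ is an explanation by
\eqref{eq:ent}. Conversely, a full explanation $E$ is the restriction of a model
of $\Gamma\land E$, and this model satisfies $\varphi$. \qed
\end{proof}

\begin{proposition}\label{prop:aff}
If $B^*=\cL$ and $C$ is simple, then $\ABD(B,C)$ is $\PL$-complete.
\end{proposition}
\begin{proof}
For an affine formula or a disjunction, use Lemma~\ref{lem:disj} with
$H=\Lits(A)$. For a conjunction, the conditions of Lemma~\ref{lem:conj} are
$k+1$ linear systems. Hardness is Proposition~\ref{prop:known}(2). \qed
\end{proof}

We pass to monotonic knowledge bases. Let $E\subseteq\Lits(A)$ contain no
complementary literals, and let $Y$ be a set of variables disjoint from $A$. We
write $\sigma_{E,Y}$ for the assignment that is $0$ on $Y$ and on the variables
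negated in $E$, and $1$ elsewhere.

\begin{lemma}\label{lem:mon}
Let $\Gamma$ be monotonic. Then $\Gamma\land E$ is satisfiable exactly if
$\sigma_{E,\emptyset}\models\Gamma$. In that case the following hold.
\begin{enumerate}
\item $\Gamma\land E\models\bigvee Y$ exactly if
 $\sigma_{E,Y}\not\models\Gamma$.
\item Let $\varphi$ be affine and depend on precisely the variables in $Y$. Then
 $\Gamma\land E\models\varphi$ exactly if $\varphi(1,\dots,1)=1$ and
 $\Gamma\land E\models y$ for all $y\in Y$.
\end{enumerate}
Consequently, for simple $C$, one can check in logarithmic space whether a given
$E$ is an explanation.
\end{lemma}
\begin{proof}
The assignment $\sigma_{E,Y}$ is the largest one that satisfies $E$ and is $0$
on $Y$. This gives the first claim and item 1. In item 2 the condition is
clearly sufficient. Suppose $\Gamma\land E\models\varphi$. The model
$\sigma_{E,\emptyset}$ shows $\varphi(1,\dots,1)=1$. If some $y\in Y$ were not
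entailed, then $\sigma_{E,\{y\}}$ would also be a model of $\Gamma\land E$, and
it falsifies $\varphi$. Finally, a conjunction is checked variable by variable.
\qed
\end{proof}

\begin{proposition}\label{prop:mon}
Suppose $B^*\in\{\cV,\cM\}$ and $C$ is simple. Then $\ABD(B,C)$ is in $\Log$ if
$B^*=\cV$ and $C^*\in\{\cI,\cN,\cV\}$, and $\NP$-complete otherwise.
\end{proposition}
\begin{proof}
Membership in $\NP$ follows from Lemma~\ref{lem:mon}. For $B^*=\cM$, and for
$(B^*,C^*)=(\cV,\cE)$, hardness is Proposition~\ref{prop:known}(1). Let
$(B^*,C^*)=(\cV,\cL)$, and take an instance of $\ABD(B,\{\land\})$ whose
manifestation has the distinct variables $q_1,\dots,q_k$. Replace the
manifestation by $q_1\oplus\dots\oplus q_k\oplus c$, where the constant $c$
makes this formula 1-reproducing. By Lemma~\ref{lem:mon}(2) the explanations do
not change.

Now let $B^*=\cV$ and $C^*\in\{\cI,\cN,\cV\}$. We may assume that $\Gamma$ is
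satisfiable, so that it is equivalent to a set of nonempty positive clauses.
Constant manifestations are trivial, and a negative literal has no explanation
by Lemma~\ref{lem:mon}(2). Let $\varphi\equiv\bigvee Y$. For a clause $\gamma$
of $\Gamma$ put $E_\gamma:=\{\neg a\mid a\in A\text{ occurs in }\gamma\}$. If
$E$ is an explanation, then $\sigma_{E,Y}$ falsifies some clause $\gamma$. Then
$E_\gamma\subseteq E$, and $\sigma_{E_\gamma,Y}$ also falsifies $\gamma$. So
$E_\gamma$ is an explanation. It therefore suffices to test the sets $E_\gamma$.
\qed
\end{proof}

The remaining lower bounds come from one construction. Its encoding of negative
literals by new variables, guarded by a variable $q$, follows
\cite[Section~4.2]{CST}. We arrange it so that it preserves the number of
solutions and also works for affine knowledge bases.

\begin{lemma}\label{lem:hard}
Suppose $B^*\in\{\cV,\cL,\cM\}$ and $C$ is not simple. From a DNF formula
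$\chi(x_1,\dots,x_n,y_1,\dots,y_m)$ one can compute in logarithmic space an
instance of $\ABD(B,C)$ whose full explanations are in bijection with $T(\chi)$.
If $n=0$, this instance has $A=\emptyset$.
\end{lemma}
\begin{proof}
Let $\chi^+$ arise from $\chi$ by replacing each $\neg x_i$ and $\neg y_j$ by
fresh variables $x_i'$ and $y_j'$. With another fresh variable $q$, put
\[
 \varphi:=q\lor\psi,\qquad\text{where}\quad
 \psi:=\chi^+\land\bigwedge_{i=1}^n(x_i\lor x_i').
\]
We may use $g(u,v,w):=u\lor(v\land w)$ and $1$ in the manifestation. Write
$\psi$ as an $\{\land,\lor\}$-formula of logarithmic depth, and apply
recursively
\begin{gather*}
 q\lor v\equiv g(q,v,1),\qquad
 q\lor(\mu\land\nu)\equiv g(q,\,q\lor\mu,\,q\lor\nu),\\
 q\lor(\mu\lor\nu)\equiv g(q\lor\mu,\,q\lor\nu,\,1).
\end{gather*}
This expresses $\varphi$ in logarithmic depth. Call an assignment
\emph{$\alpha$-proper} if $q=0$, $\vec x=\alpha$, and each primed variable
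$x_i'$, $y_j'$ is the negation of its partner. On such assignments $\varphi$ has
the value $\chi(\alpha,\vec y)$.

Let $B^*\in\{\cV,\cM\}$. Take $A:=\{a_i,a_i'\mid 1\le i\le n\}$ and
\[
 \Gamma:=\{a_i\lor a_i',\ a_i\lor x_i',\ a_i'\lor x_i\mid 1\le i\le n\}
 \cup\{y_j\lor y_j'\mid 1\le j\le m\}.
\]
Consider a full set $E$ that is consistent with $\Gamma$. It sets no pair
$a_i,a_i'$ to $0,0$. If it sets some pair to $1,1$, put $x_i=x_i'=q=0$ and all
other variables outside $A$ to $1$. This is a model of $\Gamma\land E$ that
falsifies $\varphi$. So only the sets $E_\alpha$ with $a_i=\alpha_i$ and
$a_i'=\neg\alpha_i$ can be full explanations. The minimal models of
$\Gamma\land E_\alpha$ are, outside $A$, exactly the $\alpha$-proper
assignments. Since $\varphi$ is monotonic, $E_\alpha$ is an explanation exactly
if $\alpha\in T(\chi)$.

Let $B^*=\cL$. Take $A:=\{a_1,\dots,a_n\}$ and the 1-reproducing formulae
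\[
 \Gamma:=\{a_i\oplus x_i\oplus1,\ x_i\oplus x_i'\oplus q\mid 1\le i\le n\}
 \cup\{y_j\oplus y_j'\oplus q\mid 1\le j\le m\}.
\]
Let $E_\alpha$ set $\vec a=\alpha$. The models of $\Gamma\land E_\alpha$ with
$q=1$ satisfy $\varphi$. Those with $q=0$ are, outside $A$, exactly the
$\alpha$-proper assignments. Again $E_\alpha$ is an explanation exactly if
$\alpha\in T(\chi)$. \qed
\end{proof}

\begin{proposition}\label{prop:sig}
$\ABD(B,C)$ is $\Sig$-complete if $B^*=\cBF$, or if $B^*\in\{\cV,\cL,\cM\}$ and
$C$ is not simple.
\end{proposition}
\begin{proof}
Use Proposition~\ref{prop:known}(1) in the first case and Lemma~\ref{lem:hard}
in the second. \qed
\end{proof}

\subsection{Variants of $\ABD(B,C)$}

Clauses and terms may also contain negative literals. For affine $B$ these
variants were known to be in $\PTIME$.

\begin{proposition}\label{prop:neg}
Suppose $B^*=\cL$. Symmetric abduction is $\PL$-complete for literals, for
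clauses and for terms. This remains true if they are required to be positive, or
to be negative.
\end{proposition}
\begin{proof}
The upper bounds are Lemmas~\ref{lem:disj} and~\ref{lem:conj}. For the lower
bounds only a negative literal remains to be treated. Take $\Gamma$ and $q$ from
Proposition~\ref{prop:known}(2), and form
$(\Gamma\cup\{q\oplus q'\oplus a\},\{a\},\neg q')$ with fresh $q'$ and $a$. The
all-ones model shows that neither $\emptyset$ nor $\{a\}$ is an explanation. The
set $\{\neg a\}$ is one exactly if $\Gamma\models q$. \qed
\end{proof}

\section{The complexity of $\PABD(B,C)$}\label{sec:pos}

We now allow only variables in explanations. As observed in \cite{CST}, a single
candidate then often suffices.

\begin{lemma}\label{lem:one}
Consider a positive instance $(\Gamma,A,\varphi)$ that has an explanation. If
$B\subseteq\cR$, then $A$ is an explanation. If $B\subseteq\cM$, then
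$\emptyset$ is an explanation.
\end{lemma}
\begin{proof}
In the first case the all-ones assignment satisfies $\Gamma\land A$, and
enlarging $E$ preserves entailment. In the second case, a model of
$\Gamma\land\neg\varphi$ would remain one after setting all of $A$ to $1$. This
would rule out every explanation. \qed
\end{proof}

\subsection{The classification}

\begin{proposition}\label{prop:pmon}
Suppose $B^*\in\{\cV,\cM\}$. Then $\PABD(B,C)$ is in $\Log$ if $C$ is simple,
and $\coNP$-complete otherwise.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:one} we only test whether $\emptyset$ is an explanation.
Satisfiability of $\Gamma$ is one evaluation, and $\Gamma\models\varphi$ is a
$\coNP$ question. For simple $C$ we use Lemma~\ref{lem:mon}. Hardness is
Lemma~\ref{lem:hard} with $n=0$. \qed
\end{proof}

\begin{proposition}\label{prop:pr1}
Suppose $B^*\in\{\cL,\cBF\}$ and $B\subseteq\cR$. Then $\PABD(B,C)$ is
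$\PL$-complete if $B^*=\cL$ and $C$ is simple, and $\coNP$-complete otherwise.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:one} the question is whether $\Gamma\land A\models\varphi$,
which is in $\coNP$. Let $B^*=\cL$ and let $C$ be simple. For an affine formula
or a disjunction, $\Gamma\land A\land\neg\varphi$ is a linear system. For a
conjunction we test one linear system per variable. The lower bounds are
Proposition~\ref{prop:known}(2,3) and Lemma~\ref{lem:hard} with $n=0$. \qed
\end{proof}

\begin{proposition}\label{prop:pnr1}
Suppose $B^*\in\{\cL,\cBF\}$ and $B\not\subseteq\cR$. Then $\PABD(B,C)$ is
$\PL$-complete if $B^*=\cL$ and $C^*\in\{\cI,\cN,\cV,\cL\}$. It is
$\NP$-complete if $B^*=\cL$ and $C^*=\cE$, and $\Sig$-complete otherwise.
\end{proposition}
\begin{proof}
The first case follows from Lemma~\ref{lem:disj} with $H=A$ and from
Proposition~\ref{prop:known}(2). In the second case a guessed $E$ is verified by
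\eqref{eq:sat} and \eqref{eq:ent}, and hardness is
Proposition~\ref{prop:known}(3). In the remaining cases $\ABD(B,C)$ is
$\Sig$-hard, and it reduces to $\PABD(B,C)$. Indeed,
$x\oplus y\in[B\cup\{1\}]$, so for each $a\in A$ we can add a fresh hypothesis
$a'$ and the formula $a\oplus a'$. \qed
\end{proof}

\begin{theorem}\label{thm:pos}
For all finite sets $B$ and $C$ of Boolean functions, $\PABD(B,C)$ is
\begin{enumerate}
\item $\Sig$-complete if $B\not\subseteq\cR$ and either $B^*=\cBF$, or $B^*=\cL$
 and $C$ is not simple,
\item $\NP$-complete if $B\not\subseteq\cR$, $B^*=\cL$ and $C^*=\cE$,
\item $\coNP$-complete in each of the following cases:
 \begin{enumerate}
 \item $B\subseteq\cR$ and either $B^*=\cBF$, or $B^*=\cL$ and $C$ is not
  simple,
 \item $B^*\in\{\cV,\cM\}$ and $C$ is not simple,
 \item $B^*\in\{\cI,\cN,\cE\}$ and $C^*=\cBF$,
 \end{enumerate}
\item $\PL$-complete in the remaining cases with $B^*=\cL$, and
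\item in $\Log$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:lit}, \ref{prop:pmon}, \ref{prop:pr1}
and~\ref{prop:pnr1}. \qed
\end{proof}

In particular, $\PABD(B,B)$ is $\PL$-complete for $[B]\in\{\cL,\cL_0,\cL_3\}$.
This answers the question raised in \cite[Sections~5.2 and~8]{CST}.

\subsection{Variants of $\PABD(B,C)$}

\begin{remark}\label{rem:pneg}
Let $B^*=\cL$. By Lemma~\ref{lem:disj}, abduction of literals and clauses of any
sign is in $\PL$. This holds for every set of admissible literals, and so also
for the negative and non-symmetric hypotheses mentioned in
\cite[Section~8]{CST}. If $B\subseteq\cR$, the proof of
Proposition~\ref{prop:pr1} covers positive abduction of terms of any sign. If
$B\not\subseteq\cR$, positive abduction of a negative literal is $\PL$-hard: add
$q\oplus q'$ to the instances of Proposition~\ref{prop:known}(2) and ask for
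$\neg q'$. Together with Proposition~\ref{prop:neg}, every entry ``$\in\PTIME$''
in the two overview tables of \cite{CST} thus becomes $\PL$-complete.
\end{remark}

For affine $B\not\subseteq\cR$, explaining one variable is $\PL$-complete and
explaining a term is $\NP$-complete. Terms of bounded length lead to a known
problem on matroids.

\begin{theorem}\label{thm:terms}
Suppose $B^*=\cL$ and $B\not\subseteq\cR$, and fix $k\ge1$. Positive abduction
of a conjunction of $k$ variables is polynomial-time equivalent to deciding
whether $k+1$ given columns of a matrix over $\F$ lie in a common circuit. For
$k=2$ it is in $\PTIME$.
\end{theorem}
\begin{proof}
By matroid duality, which is computable in polynomial time, we may replace
circuits by cocircuits. Let $\varphi=q_1\land\dots\land q_k$ and
$v_i:=\wh{q_i}+z$. We claim that an explanation exists exactly if
$z,v_1,\dots,v_k$ lie in a common cocircuit of the family
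$\wh A\cup\{z,v_1,\dots,v_k\}$.

If $E$ is an explanation, extend $\wh E$ to a maximal subfamily $F$ that does
not span $z$. This is a hyperplane. It contains no $v_i$, since it spans
$\wh{q_i}=v_i+z$. Conversely, a hyperplane $F$ avoiding $z,v_1,\dots,v_k$ is of
the form $\wh E$ with $E\subseteq A$. Its span has codimension one in the span
of the family, and contains neither $z$ nor $v_i$. Over $\F$ it therefore
contains $z+v_i=\wh{q_i}$. By \eqref{eq:sat} and \eqref{eq:ent}, $E$ is an
explanation. This proves the claim and gives one reduction.

For the other, let $v_0,\dots,v_k\in\F^d$ be the given columns and
$w_1,\dots,w_n$ the remaining ones. If $v_0=0$, it lies in no cocircuit.
Otherwise take variables $u=(u_1,\dots,u_d)$, hypotheses $h_1,\dots,h_n$, and
the equations
\[
 v_0\cdot u=1,\qquad h_j=1\oplus w_j\cdot u\quad(1\le j\le n),\qquad
 q_i=v_i\cdot u\quad(1\le i\le k).
\]
Map $v\in\F^d$ to the class of $v\cdot u$ in $U$. This linear map is injective,
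because the solutions of $v_0\cdot u=1$ span $\F^d$. It sends $v_0$ to $z$,
$w_j$ to $\wh{h_j}$, and $v_i$ to $\wh{q_i}+z$ for $i\ge1$. So the claim applies
to the given matrix.

Whether three elements of a binary matroid lie in a common circuit can be
decided in polynomial time by a theorem of Seymour \cite{Sey86}. The algorithm
is described in \cite[Section~2]{GGW26}. \qed
\end{proof}

\subsection{Relevance and circumscription}

A hypothesis is \emph{relevant} if it belongs to some subset-minimal positive
explanation. It is a \emph{facet} if, in addition, some subset-minimal positive
explanation omits it. The classification of facets in \cite{SMLF25} leaves two
cases open, given by linear equations of even length without or with unit
clauses. We show that they are tractable, by treating all affine knowledge bases
that the all-ones assignment satisfies. As in \cite{SMLF25}, the manifestation
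may here contain hypotheses.

\begin{theorem}\label{thm:facet}
Let $\Gamma$ be a set of 1-reproducing affine formulae and
$\varphi=q_1\land\dots\land q_k$. Then $h\in A$ is relevant exactly if $A$ is an
explanation and, for some $i$, the elements $\wh h$ and $\wh{q_i}$ are connected
in $\wh A\cup\{\wh{q_i}\}$. Relevance and being a facet are decidable in $\PL$.
\end{theorem}
\begin{proof}
Every $E\subseteq A$ is consistent with $\Gamma$. So $E$ is an explanation
exactly if $\wh E$ spans all $\wh{q_i}$. Let $E$ be a minimal explanation
containing $h$. Then $A$ is an explanation, and some $\wh{q_i}$ is not spanned
by $\wh E\setminus\{\wh h\}$. A minimal subfamily of $\wh E$ with sum $\wh{q_i}$
contains $\wh h$, and forms a circuit with $\wh{q_i}$.

Conversely, let $A$ be an explanation and let $D$ be a circuit of
$\wh A\cup\{\wh{q_i}\}$ through $\wh h$ and $\wh{q_i}$. Extend
$D\setminus\{\wh{q_i}\}$ to a basis $\wh I$ of $\wh A$, where $I\subseteq A$.
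Then $I$ is an explanation. The unique expansion of $\wh{q_i}$ in $\wh I$ uses
$\wh h$, so every minimal explanation inside $I$ contains $h$.

Finally, a relevant $h$ is a facet exactly if $A\setminus\{h\}$ is an
explanation. All these conditions are in $\PL$ by Lemma~\ref{lem:conn}. \qed
\end{proof}

In circumscription the variables are partitioned into sets $P,Q,Z$. A model of
$\Gamma$ is \emph{minimal} if no model with the same values on $Q$ makes a
proper subset of its true $P$-variables true. The \emph{inference problem} asks
whether $\varphi$ holds in all minimal models. For affine $\Gamma$, Durand and
Hermann \cite{DH03} proved that inference is $\coNP$-complete in general, and
gave a polynomial algorithm for inferring a literal. The case of an affine
formula $\varphi$ was left open in \cite{Tho12}.

\begin{theorem}\label{thm:circ}
If $B^*=\cL$, circumscriptive inference of a $B$-formula from a set of
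$B$-formulae is $\PL$-complete.
\end{theorem}
\begin{proof}
Hardness follows from Proposition~\ref{prop:known}(2) with $P=Z=\emptyset$. For
membership, write $\Gamma\land\neg\varphi$ as a system
$\sum_x\sigma(x)v_x=\tau$ whose last row expresses $\neg\varphi$. In this proof
$z$ denotes the last unit vector. The models of $\Gamma$ are the assignments
whose sum is $\tau$ or $\tau+z$, and the sum is $\tau$ exactly when $\varphi$ is
false. Identify each variable $x$ with its column $v_x$, and work modulo
$\spn Z$.

If $\tau\notin\spn(P\cup Q)$, then $\varphi$ holds in all models. So assume
$\tau\in\spn(P\cup Q)$; in particular, $\Gamma$ has a minimal model. If $z=0$,
we can flip the value of $\varphi$ in any model by changing only $Z$, and
inference fails. So assume $z\neq0$.

A nonempty set of true $P$-variables of a model can be switched off, at the
price of changing $Z$, exactly if its sum is $0$ or $z$. Hence a model is
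minimal exactly if its true $P$-variables are independent and do not span $z$.
It follows that some minimal model falsifies $\varphi$ exactly if
\begin{equation}\label{eq:circ}
 z\notin\spn E\quad\text{and}\quad\tau\in\spn(E\cup Q)
 \qquad\text{for some }E\subseteq P.
\end{equation}
For the converse direction here, replace $E$ by a basis of $E$ and expand
$\tau$. We claim that \eqref{eq:circ} holds exactly if some $E\subseteq P$
satisfies one of
\begin{enumerate}
\item[(i)] $z\notin\spn E$ and $z\in\spn(E\cup Q)$,
\item[(ii)] $z\notin\spn(E\cup Q)$ and $\tau\in\spn(E\cup Q)$.
\end{enumerate}
Clearly \eqref{eq:circ} implies (i) or (ii), and (ii) implies \eqref{eq:circ}.
Given (i), enlarge $E$ to a maximal subset of $P$ that does not span $z$. Then
$P\subseteq\spn(E\cup\{z\})\subseteq\spn(E\cup Q)$, so $\tau\in\spn(E\cup Q)$.
This proves the claim.

Condition (i) is that of Lemma~\ref{lem:key} with $H=P$ and $N=Q$. Condition
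(ii) is that of Lemma~\ref{lem:key} with $H=P$ and $N=\{\tau+z\}$, taken also
modulo $\spn Q$. \qed
\end{proof}

\section{Overview of Results}\label{sec:overview}

Tables~\ref{tab:sym} and~\ref{tab:pos} display Theorems~\ref{thm:main}
and~\ref{thm:pos}. Rows give the type of the knowledge base and columns the type
of the manifestation. An entry other than ``log'' means completeness for that
class, and ``log'' means membership in $\Log$.

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{7pt}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccccc}
$B^*\ \backslash\ C^*$ & $\cI,\cN$ & $\cV$ & $\cE$ & $\cL$ & $\cM$ & $\cBF$\\
\hline
$\cI,\cN,\cE$ & log & log & log & log & log & $\coNP$\\
$\cV$  & log & log & $\NP$ & $\NP$ & $\Sig$ & $\Sig$\\
$\cL$  & $\PL$ & $\PL$ & $\PL$ & $\PL$ & $\Sig$ & $\Sig$\\
$\cM$  & $\NP$ & $\NP$ & $\NP$ & $\NP$ & $\Sig$ & $\Sig$\\
$\cBF$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$
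\end{tabular}
\smallskip
\caption{Symmetric abduction, $\ABD(B,C)$.}\label{tab:sym}
\end{table}

\begin{table}[ht]
\centering
\setlength{\tabcolsep}{7pt}\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cccccc}
$B^*\ \backslash\ C^*$ & $\cI,\cN$ & $\cV$ & $\cE$ & $\cL$ & $\cM$ & $\cBF$\\
\hline
$\cI,\cN,\cE$ & log & log & log & log & log & $\coNP$\\
$\cV,\cM$ & log & log & log & log & $\coNP$ & $\coNP$\\
$\cL$, $B\subseteq\cR$ & $\PL$ & $\PL$ & $\PL$ & $\PL$ & $\coNP$ & $\coNP$\\
$\cL$, $B\not\subseteq\cR$ & $\PL$ & $\PL$ & $\NP$ & $\PL$ & $\Sig$ & $\Sig$\\
$\cBF$, $B\subseteq\cR$ & $\coNP$ & $\coNP$ & $\coNP$ & $\coNP$ & $\coNP$
 & $\coNP$\\
$\cBF$, $B\not\subseteq\cR$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$ & $\Sig$
 & $\Sig$
\end{tabular}
\smallskip
\caption{Positive abduction, $\PABD(B,C)$.}\label{tab:pos}
\end{table}

Hardness has two sources: choosing a candidate and verifying it. Verification is
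tractable when $B^*\ne\cBF$ and $C$ is simple, and so these cases stay within
$\NP$. The choice is trivial in the situations of Proposition~\ref{prop:lit} and
Lemma~\ref{lem:one}, and so these cases stay within $\coNP$. In the row $\cL$,
$B\not\subseteq\cR$ of Table~\ref{tab:pos} there is a real choice. It is easy
for a literal, a clause or an equation, because it reduces to finding a
cocircuit through two prescribed elements. A term prescribes many elements.

\section{Counting complexity}\label{sec:count}

Let $\#\ABD(B,C)$ be the problem of counting the full explanations of a
symmetric instance. The case $C=\emptyset$ of the next theorem is in \cite{CST},
where the case of monotonic $B=C$ is left open.

\begin{theorem}\label{thm:count}
For all finite sets $B$ and $C$ of Boolean functions, $\#\ABD(B,C)$ is
\begin{enumerate}
\item $\shcoNP$-complete under parsimonious reductions if $B^*=\cBF$, or if
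 $B^*\in\{\cV,\cL,\cM\}$ and $C$ is not simple,
\item $\shP$-complete under Turing reductions if $B^*\in\{\cV,\cM\}$ and $C$ is
 simple,
\item $\coNP$-hard, and computable in polynomial time with one $\NP$ query, if
 $B^*\in\{\cI,\cN,\cE\}$ and $C^*=\cBF$, and
\item in $\FP$ otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
Explanations are recognizable in $\PTIME^{\NP}$, so the problem is always in
$\shcoNP$. Item 1 now follows from Proposition~\ref{prop:known}(4) and
Lemma~\ref{lem:hard}. Item 2 follows from Lemma~\ref{lem:mon} and
Proposition~\ref{prop:known}(4).

Let $B^*\in\{\cI,\cN,\cE\}$. By the proof of Proposition~\ref{prop:lit}, the
count is $0$ unless $\Gamma$ is satisfiable and entails $\varphi$. In that case
it is $2^f$, where $f$ is the number of hypotheses whose value $\Gamma$ does not
force. This gives item 3 and the corresponding part of item 4.

There remains $B^*=\cL$ with $C$ simple. For a linear system $\Delta$, let
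$\pi(\Delta)$ be the number of restrictions to $A$ of its solutions. It is
computable by Gaussian elimination. If $\varphi$ is affine or a disjunction,
then $\Gamma\land\neg\varphi$ is a linear system, and the count is
$\pi(\Gamma)-\pi(\Gamma\land\neg\varphi)$. If $\varphi$ is a conjunction, the
count is $0$ or $\pi(\Gamma\land\varphi)$, and Lemma~\ref{lem:conj} tells which.
\qed
\end{proof}

For positive abduction one counts either all explanations or the subset-minimal
ones. The affine case is the one missing from \cite{CST}. Our reductions use
Valiant's hardness results \cite{Val79a,Val79b} and the familiar amplification
by series and parallel copies, as in \cite{JVV86}. Related hardness results for
subset-minimal explanations are in \cite{HP10}.

\begin{theorem}\label{thm:pcount}
Suppose $B^*=\cL$ and $C$ is simple. Counting all positive explanations and
counting the subset-minimal ones are both $\shP$-complete under Turing
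reductions. For every $\varepsilon>0$, both numbers are $\NP$-hard to
approximate within a factor $2^{|A|^{1-\varepsilon}}$. The lower bounds hold
when the manifestation is a variable.
\end{theorem}
\begin{proof}
Explanations are recognizable in polynomial time. An explanation is minimal
exactly if removing any single hypothesis destroys it. So both problems are in
$\shP$.

Given a family of vectors $w_j\in\F^d$ and a target $\tau\in\F^d$, take
variables $u_1,\dots,u_d$, a variable $q$ and hypotheses $h_j$. Write
$\bar u=(\neg u_1,\dots,\neg u_d)$. Let $\Gamma$ consist of the equations
$\neg h_j=w_j\cdot\bar u$ and $\neg q=\tau\cdot\bar u$. They are 1-reproducing
and leave $\bar u$ unconstrained. Hence $E$ explains $q$ exactly if
$\tau\in\spn\{w_j\mid h_j\in E\}$. It therefore suffices to count the
subfamilies, or the minimal subfamilies, that span a target vector.

\emph{All explanations.} Take an $r$-uniform hypergraph with $rm$ vertices and
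$n\ge m\ge1$ edges, and let $p$ be its number of perfect matchings. Let $w_e$ be
the incidence vector of the edge $e$, and let $\tau$ be $1$ on all vertex
coordinates. Fix $\ell>n$. For each edge $e$ introduce unit vectors
$s_{e,1},\dots,s_{e,\ell-1}$ in new coordinates, on which $\tau$ is $0$.
Represent $e$ by the group of $\ell$ vectors
\[
 w_e+s_{e,1},\quad s_{e,1}+s_{e,2},\quad\dots,\quad
 s_{e,\ell-2}+s_{e,\ell-1},\quad s_{e,\ell-1}.
\]
A sum that vanishes on the new coordinates uses all or none of each group. So a
subfamily spans $\tau$ exactly if the set $F$ of edges whose group it contains
completely satisfies $\tau\in\spn\{w_e\mid e\in F\}$. Such an $F$ covers all
vertices. Hence $|F|\ge m$, and the sets $F$ of size $m$ are precisely the
perfect matchings. With $W:=2^\ell-1>2^n$, the number of explanations is
\[
 K=\sum_F W^{\,n-|F|}=p\,W^{\,n-m}+R,\qquad 0\le R\le2^nW^{\,n-m-1}.
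\]
Thus $p=\lfloor K/W^{n-m}\rfloor$. For $r=2$, computing $p$ is $\shP$-hard
\cite{Val79a}. For $r=3$, deciding $p>0$ is $\NP$-hard \cite{GJ79}. The bounds
on $K$ for $p>0$ and for $p=0$ differ by a factor of at least $2^{\ell-n-1}$.

\emph{Minimal explanations.} Take the incidence vectors of the edges of an
undirected graph, and let $\tau$ be the incidence vector of a pair $\{s,t\}$ of
vertices. The minimal subfamilies spanning $\tau$ are the simple $s$--$t$ paths,
and counting these is $\shP$-hard \cite{Val79b}. Suppose the graph has $v$
vertices and $n$ edges. Replace every edge by a path of $\ell$ edges, and then
double each edge. An $s$--$t$ path of length $i$ now gives rise to $2^{\ell i}$
paths. The count is therefore at least $2^{\ell(v-1)}$ if there is a Hamiltonian
$s$--$t$ path, and at most $2^n2^{\ell(v-2)}$ otherwise. These cases are
$\NP$-hard to distinguish \cite{GJ79}, and the bounds differ by the factor
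$2^{\ell-n}$.

In both constructions $|A|\le2n\ell$. Choose $\ell=n^c$ for an integer
$c>\max(1,1/\varepsilon)$. For large $n$ we then have
$\ell-n-1>2|A|^{1-\varepsilon}$. So an approximation within the stated factor
separates the two cases. \qed
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

We have classified symmetric and positive abduction for every choice of
connectives in the knowledge base and in the manifestation. Above logarithmic
space, all bounds for the decision problems match. All their polynomial cases
lie in $\PL$, and hence in $\mathrm{NC}^2$. For counting, symmetric and positive
affine abduction differ sharply: for one positive literal the first is in $\FP$,
while the second is hard even to approximate.

We have not determined the complexity of positive affine abduction for terms of
a fixed length $k\ge3$. By Theorem~\ref{thm:terms}, this is the problem of a
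circuit through $k+1$ prescribed elements of a binary matroid. Already three
elements capture the problem of two disjoint paths in undirected graphs
\cite{GGW26}, so we expect that an answer will need structural matroid theory.

\end{document}
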